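\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the 3/2-theorem for delayed KPP-Fisher fronts]{An elementary proof of the 3/2-theorem for traveling fronts of the delayed KPP-Fisher equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasik and Trofimchuk proved that the equation $u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-\tau,x))$ has a positive traveling front of every speed $c\geq 2$ when $\tau\leq 3/2$. We give a short self-contained proof. The convergence of the profile to $1$ follows from two inequalities between the extreme values of its logarithmic derivative. Neither Schwarzian derivatives nor information about the oscillations of the profile are needed.
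\end{abstract}

\maketitle

\section{Introduction and main result}

The delayed KPP-Fisher equation
\begin{equation}\label{kpp}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-\tau,x)),\quad u\geq 0,\ x\in\R^n,\ \tau\geq 0,
\end{equation}
is the diffusive version of Hutchinson's population model. Its planar waves $u=\phi(\nu\cdot x+ct)$, $|\nu|=1$, are governed by the profile equation
\begin{equation}\label{prof}
\phi''(t)-c\phi'(t)+\phi(t)(1-\phi(t-h))=0,\quad h:=c\tau,\ t\in\R.
\end{equation}
A wave with $\phi>0$ and $\phi(-\infty)=0$ is called a \emph{semi-wavefront} if $\ln\phi$ is bounded on $[0,+\infty)$, and a \emph{traveling front} if $\phi(+\infty)=1$.

Fronts were constructed for small delays in \cite{WZ}, and for $\tau\leq 3/2$ and large speeds in \cite{FHW,FT}. The parameters that admit monotone fronts were determined in \cite{GT,KO}. Semi-wavefronts exist exactly when $c\geq 2$ \cite{HT1} (see also \cite{DN,HKNT}), and they are unique up to translation \cite{ST}. Deciding whether they converge to $1$ is a diffusive counterpart of the global stability problem for $\psi'(t)=\psi(t)(1-\psi(t-\tau))$, which is the formal limit of the rescaled equation (\ref{prof}) as $c\to+\infty$. For this limit equation, Wright \cite{W} proved global stability when $\tau\leq 3/2$; the sharp range $\tau\leq\pi/2$ was reached with computer assistance in \cite{BCKN,BJ}. Hasik and Trofimchuk \cite{HT2} carried Wright's theorem over to all admissible speeds:

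\begin{theorem}\label{main}
Let $c\geq 2$ and $0\leq\tau\leq 3/2$. Then equation (\ref{kpp}) has a positive traveling front of speed $c$. Moreover, every semi-wavefront of speed $c$ is a traveling front.
\end{theorem}

The proof in \cite{HT2} imports from \cite{HT1} the existence of semi-wavefronts, their sine-like slow oscillation, and the case $\tau\leq 1$. It then estimates consecutive extrema of the profile by piecewise defined functions, which are analyzed with the help of Schwarzian derivatives and results of \cite{LPRTT}. The proof given here uses none of this. Apart from calculus, it needs only the Arzel\`a-Ascoli theorem and, to construct the wave, the Schauder-Tychonoff theorem.

Setting $\phi=e^{v}$ turns (\ref{prof}) into
\begin{equation}\label{E}
v''(t)=e^{v(t-h)}-P(v'(t)),\qquad P(z):=z^2-cz+1.
\end{equation}
The simplification comes from taking the extreme \emph{slopes} of $v$ as the unknowns, and from estimating the time that $v'$ spends above each level. This estimate does not depend on how $v$ oscillates, it treats maxima and minima alike, and it produces quadratic bounds.

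Several ideas are borrowed. The general plan, which is to bound each extremum by means of the opposite one, is Wright's \cite{W}. Quadratic bounds like those in (\ref{up}) below are familiar for the delayed logistic equation; see So and Yu \cite{SY}. Comparison with a linear fractional function comes from \cite{LPRTT}. The use of (\ref{E}) as a Riccati equation for $v'$, and slope estimates of the type (\ref{low}), come from \cite{HT1}. The first inequality of (\ref{plus}) is a form of \cite[Corollary 2.2]{HT2}, which was obtained there from the negativity of a Schwarzian. The construction of the wave adapts the integral operator method of \cite{WZ,Ma,HT1}, applying it to $\phi'/\phi$ instead of $\phi$, so that constants serve as upper and lower barriers.

Section \ref{AF} contains one convexity estimate. In Section \ref{BR} we show that semi-wavefronts converge to $1$. Together with the existence theorem of \cite{HT1}, this already gives Theorem \ref{main}. Section \ref{EX} removes the need for that citation by constructing a semi-wavefront directly.

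\section{An auxiliary function}\label{AF}

From now on $c\geq 2$, so that $P$ has real roots $0<\lambda\leq\mu$ with $\lambda+\mu=c$ and $\lambda\mu=1$. Thus $P(z)=(1-\lambda z)(1-\mu z)$, and both factors are positive for $z<\lambda$. Set
$$
\theta(z):=-\ln P(z),\quad z<\lambda,\qquad k:=\frac{\lambda^2+\mu^2}{2c}.
$$
Since $0<k\leq\mu/2$, we have $kz<1/2$ for all $z<\lambda$. We will also use the inequality
\begin{equation}\label{triv}
\frac{1}{1-r}>1+r,\quad r<1,\ r\neq 0.
\end{equation}

\begin{lemma}\label{aux}
The function $\theta$ satisfies
\begin{align}
\theta(z)&\geq\frac{cz}{1-kz}\geq cz(1+kz),\quad 0\leq z<\lambda,\label{plus}\\
-\theta(-z)&\geq\frac{cz}{1+kz}\geq cz(1-kz),\quad z\geq 0.\label{minus}
\end{align}
\end{lemma}

\begin{proof}
Let $z<\lambda$, $z\neq 0$. Apply Jensen's inequality to the convex function $1/(1-r)$, $r<1$, first in the variable $s$ and then with the weights $\lambda/c$, $\mu/c$:
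$$
\frac{\theta(z)}{z}=\int_0^1\Big(\frac{\lambda}{1-\lambda zs}+\frac{\mu}{1-\mu zs}\Big)ds
\geq\frac{\lambda}{1-\lambda z/2}+\frac{\mu}{1-\mu z/2}\geq\frac{c}{1-kz}.
$$
In view of (\ref{triv}), positive $z$ give (\ref{plus}) and negative $z$ give (\ref{minus}). The case $z=0$ is trivial.
\end{proof}

\section{Bounding relations and convergence at $+\infty$}\label{BR}

The next lemma is the only place where the condition $\tau\leq 3/2$, that is, $h\leq 3c/2$, is used. The parameter $\kappa$ in it may have either sign.

\begin{lemma}\label{key}
Let $0\leq h\leq 3c/2$, $p\geq 0$ and $\kappa p\leq 1/2$. Suppose that $w\in C^2(\R)$ attains its maximum at $0$, that $w'\leq p$ on $\R$, and that
\begin{equation}\label{H}
w(s-h)\leq -cz(1+\kappa z)\quad\text{whenever}\quad z=w'(s)\geq 0\ \text{ and }\ w''(s)\leq 0.
\end{equation}
Then $w(0)\leq cp(1-\kappa p/3)$.
\end{lemma}

\begin{proof}
The asserted bound is non-negative, so we may assume that $w(0)>0$. Taking $s=0$ in (\ref{H}) gives $w(-h)\leq 0$. Hence $w(Q)=0$ for some $Q\in[-h,0)$, and $p>0$. For $0<z<p$, we claim that the measure of the set $E_z:=\{t\in[Q,0]:w'(t)>z\}$ satisfies
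\begin{equation}\label{level}
|E_z|\leq\frac{3c}{2}-\frac{cz(1+\kappa z)}{p}.
\end{equation}
The right-hand side is positive because $\kappa z\leq 1/2$, so we may assume that $E_z$ is not empty. Let $s=\sup E_z$. Since $w'(0)=0$, we have $s<0$, $w'(s)=z$ and $w''(s)\leq 0$. Also $s-h<Q$, so that (\ref{H}) and the bound $w'\leq p$ yield
$$
cz(1+\kappa z)\leq -w(s-h)=w(Q)-w(s-h)\leq p\,(h-(s-Q)).
$$
As $|E_z|\leq s-Q$, this proves (\ref{level}). Integrating over the levels $z$, we obtain
$$
w(0)\leq\int_Q^0\max\{w'(t),0\}\,dt=\int_0^p|E_z|\,dz\leq c\Big(\frac{3p}{2}-\frac p2-\frac{\kappa p^2}{3}\Big)=cp\Big(1-\frac{\kappa p}{3}\Big).\qedhere
$$
\end{proof}

\begin{proposition}\label{conv}
Let $c\geq 2$ and $0\leq h\leq 3c/2$. If a solution $v$ of (\ref{E}) is bounded on $[0,+\infty)$, then $v(+\infty)=0$.
\end{proposition}

\begin{proof}
Choose $B$ such that $e^{v}\leq B$ on $[0,+\infty)$. For $t\geq h$, equation (\ref{E}) shows that $v''>0$ when $v'=\lambda$, and that $v''\leq B-P(-B)<0$ when $v'=-B$. So if $v'$ were outside $(-B,\lambda)$ at some time $t\geq h$, it could never return, and $v$ would be unbounded. Hence $-B<v'<\lambda$ on $[h,+\infty)$, and $v''$ is bounded there. With all limits taken as $t\to+\infty$, set
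$$
M=\limsup v,\quad -m=\liminf v,\quad p=\limsup v',\quad -q=\liminf v'.
$$
Since $v$ is bounded, $0\leq p\leq\lambda$ and $q\geq 0$.

By the Arzel\`a-Ascoli theorem and (\ref{E}), each sequence $t_j\to+\infty$ has a subsequence along which $v(t_j+\cdot)$ converges in $C^2_{\rm loc}(\R)$ to a solution $w$ of (\ref{E}) with
$$
-m\leq w\leq M,\qquad -q\leq w'\leq p\qquad\text{on }\R.
$$
By the choice of $t_j$, any one of these four bounds can be attained at $t=0$. We consider the four choices in turn.

If $w'(0)=p$, then $w''(0)=0$, so $P(p)=e^{w(-h)}\geq e^{-m}$. Thus $p<\lambda$ and $\theta(p)\leq m$. If $w'(0)=-q$, then likewise $P(-q)\leq e^{M}$, that is, $-\theta(-q)\leq M$. By Lemma \ref{aux},
\begin{equation}\label{low}
\frac{cq}{1+kq}\leq M,\qquad\frac{cp}{1-kp}\leq m.
\end{equation}

Next, let $w(0)=M$. If $z=w'(s)\geq 0$ and $w''(s)\leq 0$, then (\ref{E}) and (\ref{plus}) give $w(s-h)\leq-\theta(z)\leq -cz(1+kz)$. Since $kp<1/2$, Lemma \ref{key} applies to $w$ with $\kappa=k$. Finally, let $w(0)=-m$. If $z=-w'(s)\geq 0$ and $-w''(s)\leq 0$, then (\ref{E}) and (\ref{minus}) give $-w(s-h)\leq\theta(-z)\leq -cz(1-kz)$. So Lemma \ref{key} applies to $-w$ with $\kappa=-k$ and with $q$ in place of $p$. The two conclusions are
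\begin{equation}\label{up}
M\leq cp\Big(1-\frac{kp}{3}\Big),\qquad m\leq cq\Big(1+\frac{kq}{3}\Big).
\end{equation}

Suppose that $p$ and $q$ are both positive. Combining (\ref{low}) with (\ref{up}), taking reciprocals and using (\ref{triv}), we find that
$$
\frac1q+k\geq\frac{1}{p(1-kp/3)}>\frac1p+\frac k3,\qquad
\frac1p-k\geq\frac{1}{q(1+kq/3)}>\frac1q-\frac k3.
$$
Adding these inequalities gives $1/p+1/q>1/p+1/q$, which is absurd. Hence one of $p,q$ is zero. By (\ref{low}) and (\ref{up}), so is the other, and then $M=m=0$.
\end{proof}

\section{The existence of semi-wavefronts}\label{EX}

We use the Schauder-Tychonoff theorem in the following form: a continuous self-map of a non-empty closed convex subset of a Fr\'echet space has a fixed point if its image is relatively compact. Our space is $C(\R)$ with locally uniform convergence.

\begin{proposition}\label{exist}
For all $c\geq 2$ and $h\geq 0$, equation (\ref{E}) has a solution $v\in C^2(\R)$ which is bounded on $[0,+\infty)$ and satisfies $v(-\infty)=-\infty$.
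\end{proposition}

\begin{proof}
Set $K=e^h$, $L=c+2K$ and $a=-Kh-1$. For $y$ in the closed convex set $S=\{y\in C(\R):-K\leq y\leq 1\}$, define
\begin{gather*}
v(t)=a+\int_0^ty(s)\,ds,\qquad g(t)=\min\{e^{v(t-h)},K\},\\
(Ty)(t)=\int_0^{+\infty}e^{-Ls}\,\big[Ly+P(y)-g\big](t+s)\,ds.
\end{gather*}
The function $Lz+P(z)$ increases on $[-K,1]$. Since $P(1)\leq 0$ and $P(-K)\geq K\geq g>0$, the expression in brackets lies in $[-LK,L]$. Hence $T(S)\subset S$. The derivatives $(Ty)'=L\,Ty-[Ly+P(y)-g]$ are bounded uniformly in $y\in S$, so $T(S)$ is equicontinuous and relatively compact. By dominated convergence and equicontinuity, $T$ is continuous. Therefore $T$ has a fixed point $y\in S$, and the corresponding $v$ and $g$ satisfy
\begin{equation}\label{ric}
v'=y,\qquad y'=g-P(y)=(g-1)+y(c-y),\qquad c-y\geq 1.
\end{equation}

We claim that
\begin{equation}\label{sign}
y(t)\leq 0\ \text{ if }\ v(t)\geq h,\qquad y(t)\geq 0\ \text{ if }\ v(t)\leq -Kh.
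\end{equation}
Suppose that $v(t_0)\geq h$ and $y(t_0)>0$. For $t\geq t_0$, as long as $y$ stays positive, we have $v(t-h)\geq v(t)-h\geq 0$. Hence $g\geq 1$, and $y'\geq y$ by (\ref{ric}). So $y$ stays positive and grows exponentially, contrary to $y\in S$. Suppose now that $v(t_0)\leq -Kh$ and $y(t_0)<0$. As long as $y$ stays negative, we have $v(t-h)\leq v(t)+Kh\leq 0$. Hence $g\leq 1$ and $y'\leq y$, so $y$ is again unbounded. This proves (\ref{sign}).

Since $v(0)=a<-Kh$, it follows from (\ref{sign}) that $v\leq a$ on $(-\infty,0]$ and that $a\leq v\leq h$ on $[0,+\infty)$. In particular $g(t)=e^{v(t-h)}$ for all $t$, so $v$ solves (\ref{E}). On $(-\infty,0]$, equation (\ref{ric}) gives $y'\leq e^a-1+cv'$. Integrating over $[t,0]$, we conclude that
$$
cv(t)\leq(1-e^a)\,t+ca+y(t)-y(0)\to-\infty\quad\text{as }t\to-\infty.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
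With $v$ from Proposition \ref{exist}, the function $\phi=e^v$ is the profile of a semi-wavefront of speed $c$. If $\phi$ is the profile of any semi-wavefront of this speed, then Proposition \ref{conv} applied to $\ln\phi$ shows that $\phi(+\infty)=1$.
\end{proof}

\end{document}
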